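\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bw}{\bm w}
\newcommand{\bs}{\bm s}
\newcommand{\by}{\bm y}
\newcommand{\bz}{\bm z}
\newcommand{\bS}{\bm S}
\newcommand{\bU}{\bm U}
\newcommand{\bV}{\bm V}
\newcommand{\bF}{\bm F}
\newcommand{\eps}{\bm\varepsilon}

\title{The Sharp Viscosity Range of a Long-Time Stable Ensemble Method\\
for the Navier--Stokes Equations with Spatially Varying Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

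\begin{document}
\maketitle

\begin{abstract}
The mr-SAV--BDF2 ensemble method of Han, Liu, Wang, and Zheng treats a shared
viscosity $\bar\nu$ implicitly and the deviation $\nu-\bar\nu$ explicitly. They
proved unconditional long-time stability for constant ratios $\nu/\bar\nu$ in
$(0,\frac43)$ and for variable ratios in $(\frac13,\frac43)$, and left the full
range for variable ratios open. We determine the optimal range. The method is
stable uniformly in time, with an absorbing radius independent of the time step,
whenever the ratio stays in a compact subset of $(0,\frac43)$ and the spatial
oscillation of $\sqrt{\bar\nu/\nu-3/4}$ is less than $2$. The constant $2$ is
sharp. Beyond it, every bounded planar Lipschitz domain carries smooth
viscosities for which the method has an unbounded solution for every time step,
although the force tends to zero. Thus the open question has a negative answer,
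and the optimal replacement of $(\frac13,\frac43)$ is $(\frac4{19},\frac43)$.
We also show that a second-order change of the scalar equation, at the cost of
one stored field, restores the full range.
\end{abstract}

\noindent\textbf{Key words.} Navier--Stokes equations, ensemble method, scalar
auxiliary variable, BDF2, long-time stability, variable viscosity

\medskip
\noindent\textbf{AMS subject classifications.} 35Q30, 65M12, 76D05

\section{Introduction}

Sampling methods for flows with uncertain data solve the Navier--Stokes
equations once for each sample. Ensemble methods, introduced by Jiang and Layton
\cite{JL}, lower the cost by giving all samples the same coefficient matrix.
When the viscosity $\nu$ depends on the sample, a shared viscosity $\bar\nu$ is
treated implicitly and $\nu-\bar\nu$ is extrapolated. The second-order scheme of
Gunzburger, Jiang, and Wang \cite{GJW} is of this kind, and its analysis requires
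$|\nu-\bar\nu|<\bar\nu/3$ and a CFL-type condition. Jiang and Yang \cite{JY}
removed the time-step condition with a scalar auxiliary variable (SAV).

Han, Liu, Wang, and Zheng \cite{HLWZ} combined this splitting with the
mean-reverting SAV (mr-SAV) used in \cite{HW}. For constant viscosities with
$0<\nu/\bar\nu<\frac43$, their main theorem and its corollary give bounds that
are uniform in time for every step $k$, with an absorbing radius independent of
$k$. They show that $\frac43$ cannot be increased. Their result extends to
proportional fields, whose ratio is still constant. For general fields they need
$\nu(x)/\bar\nu(x)$ to stay in a compact subset of $(\frac13,\frac43)$, and they
state the validity of the full range as an open question
\cite[Section~3.3]{HLWZ}. Linear theory suggests a positive answer, since the
numerical range criterion of \cite{RSSZ,SSZ} covers the full range for linear
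diffusion problems. Other SAV schemes obtain uniform bounds by rescaling the
velocity after each step \cite{HSW}; those results concern a different method.

In this paper we settle the question and find the exact range. Put
\begin{equation}\label{eq:kappa}
 \kappa(r):=\sqrt{\frac1r-\frac34},\qquad 0<r\le\frac43 .
\end{equation}
Theorem~\ref{thm:stable} proves long-time stability for all bounded measurable
fields for which the oscillation of $\kappa(\nu/\bar\nu)$ is less than $2$. The
results of \cite{HLWZ} are the case of oscillation zero and a case of oscillation
less than $\frac32$. Theorem~\ref{thm:unstable} shows that no constant larger
than $2$ is possible. Its counterexamples solve the full nonlinear scheme with
no-slip conditions, start from rest, and exist for every $k>0$. The two theorems
together characterize the admissible intervals of ratios
(Corollary~\ref{cor:iff}). Theorem~\ref{thm:repair} recovers the full range for a
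modified scheme with the same linear solves.

The stability proof uses the filtered test function of \cite{HLWZ}, a multiplier
in the sense of Nevanlinna and Odeh \cite{NO}. Instead of matching the multiplier
to the viscosity, we leave its parameter free and determine exactly which ratios
it serves. When no parameter serves all ratios, two temporal frequencies can be
combined so that the viscous splitting produces energy. This is the alternative
familiar from the S-procedure in control theory \cite{MT}. The main work is to
realize it with the Navier--Stokes nonlinearity. We use oscillating circular
vortices whose centers move from step to step. Their profile is a quasimode of
the type constructed by Davies \cite{Davies}; see also \cite{Zworski}.

Section~\ref{sec:method} recalls the scheme and computes its symbols.
Section~\ref{sec:stability} contains the three theorems, and
Section~\ref{sec:conclusions} lists what remains open.
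Appendix~\ref{app} constructs the vortices.

\section{The ensemble method}\label{sec:method}

\subsection{The setting and the scheme}

Let $\Omega$ be a bounded Lipschitz domain in $\mathbb R^d$, $d=2,3$, or a
periodic pipe $\Omega'\times\mathbb T$ over such a domain
$\Omega'\subset\mathbb R^2$. Let $\bV$ be the space of divergence-free $H^1$
fields that vanish on $\partial\Omega$, with norm $\|\bv\|_{\bV}=\|\nabla\bv\|$,
where $\|\cdot\|$ is the $L^2$ norm. On $\bV$ set
$\langle B(\bu,\bv),\bw\rangle=b(\bu,\bv,\bw):=((\bu\cdot\nabla)\bv,\bw)$. Then
\begin{equation}\label{eq:B}
 b(\bu,\bv,\bv)=0,\qquad \|B(\bu,\bv)\|_{\bV'}\le\big\||\bu|\,|\bv|\big\| .
\end{equation}
We allow both viscous forms, $\eps(\bv)=\nabla\bv$ and
$\eps(\bv)=(\nabla\bv+\nabla\bv^\top)/\sqrt2$. In either case
$\|\eps(\bv)\|=\|\bv\|_{\bV}$ on $\bV$.

Once $\bar\nu$ is fixed, the members of the ensemble do not interact. We
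therefore consider one member; ensemble bounds follow by averaging. Assume
\begin{equation}\label{eq:ratio}
 \nu,\bar\nu\in L^\infty(\Omega),\qquad \bar\nu\ge\nu_*>0,\qquad
 0<r_-\le\frac{\nu}{\bar\nu}\le r_+<\frac43\quad\text{a.e.}
\end{equation}
For $k>0$ write $\delta_t\bu^{n+1}=(3\bu^{n+1}-4\bu^n+\bu^{n-1})/(2k)$ and
$\bs^n=2\bu^n-\bu^{n-1}$, and define $\mathcal L^n\bu\in\bV'$ by
\[
 \langle\mathcal L^n\bu,\bv\rangle:=(\delta_t\bu^{n+1},\bv)
 +\big(\bar\nu\,\eps(\bu^{n+1}-\bs^n)+\nu\,\eps(\bs^n),\eps(\bv)\big).
\]
Given $\gamma>0$ and starting levels $(\bu^0,q^0),(\bu^1,q^1)\in\bV\times\mathbb R$,
the scheme of \cite{HLWZ} determines $(\bu^{n+1},q^{n+1})\in\bV\times\mathbb R$,
$n\ge1$, from
\begin{subequations}\label{eq:scheme}
\begin{align}
 \mathcal L^n\bu+q^{n+1}B(\bs^n,\bs^n)&=\bF^{n+1}\quad\text{in }\bV',\label{eq:mom}\\
 \delta_tq^{n+1}+\gamma q^{n+1}-b(\bs^n,\bs^n,\bu^{n+1})&=\gamma .\label{eq:q}
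\end{align}
\end{subequations}
We assume $M_F:=\sup_n\|\bF^n\|_{\bV'}<\infty$. This is equivalent to the mixed
formulation in \cite{HLWZ}: an element of $\bV'$ extends to $H^{-1}$ with the
same norm, and the inf--sup condition supplies the pressure.

Each step is uniquely solvable. Indeed, let
$a_k(\bu,\bv)=\frac3{2k}(\bu,\bv)+(\bar\nu\eps(\bu),\eps(\bv))$. Then
\eqref{eq:mom} gives $\bu^{n+1}=\bu_1+q^{n+1}\bu_2$ with
$a_k(\bu_2,\cdot)=-B(\bs^n,\bs^n)$, and the coefficient of $q^{n+1}$ in
\eqref{eq:q} becomes $\frac3{2k}+\gamma+a_k(\bu_2,\bu_2)>0$.

\subsection{Symbols and energy identities}

A polynomial $\omega(\zeta)=\sum\omega_j\zeta^j$ acts on sequences by
$(\omega z)^n=\sum\omega_jz^{n-j}$. With
\[
 \delta(\zeta):=\tfrac12(1-\zeta)(3-\zeta),\qquad
 m_r(\zeta):=1-(1-r)(2\zeta-\zeta^2),
\]
we have $k\delta_t\bu^{n+1}=(\delta\bu)^{n+1}$, and the viscous stress in
$\mathcal L^n\bu$ is $\bar\nu\,(m_r\eps(\bu))^{n+1}$ with
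$r=\nu(x)/\bar\nu(x)$. The next lemma is the source of the function $\kappa$.

\begin{lemma}\label{lem:symbol}
Let $r,r_0\in(0,\frac43)$. Then $m_r$ has no zeros in $|\zeta|\le1$, and for
$\zeta=e^{-i\theta}$,
\begin{align}
 \frac{\Re(m_r\overline{m_{r_0}})}{rr_0}
 &=\Big(\cos^2\tfrac\theta2-4\kappa(r)\kappa(r_0)\sin^2\tfrac\theta2\Big)^2
 +\Big(1-\big(\kappa(r)-\kappa(r_0)\big)^2\Big)\sin^2\theta,\label{eq:key}\\
 \Re(\delta\,\overline{m_{r_0}})&=16r_0\kappa(r_0)^2\sin^4\tfrac\theta2\ge0.\label{eq:mass}
\end{align}
In particular, \eqref{eq:key} is positive for all $\theta$ if
$|\kappa(r)-\kappa(r_0)|<1$, and negative for some $\theta\in(0,\pi)$ if
$|\kappa(r)-\kappa(r_0)|>1$.
\end{lemma}

\begin{proof}
Since $(1-\zeta)^2=-4\zeta\sin^2\frac\theta2$,
\begin{equation}\label{eq:polar}
 m_r=r\zeta\big(\cos^2\tfrac\theta2-4\kappa(r)^2\sin^2\tfrac\theta2+i\sin\theta\big),
 \qquad \delta=\zeta\big({-4}\sin^2\tfrac\theta2+i\sin\theta\big).
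\end{equation}
Both identities follow by multiplication. The square in \eqref{eq:key} is
positive at $\theta=0,\pi$ and vanishes at a point in between, which gives the
last assertion. By \eqref{eq:polar}, $m_r$ has no zero on the unit circle for
$0<r<\frac43$. As $m_1=1$, by continuity in $r$ it has none inside.
\end{proof}

We also need the following form of Dahlquist's $G$-stability lemma
\cite{Dahlquist}. We include the short proof by factorization, cf.\ \cite{BC}.
Write $Z^n=(z^n,\dots,z^{n-N+1})$ and $|Z|_G^2=Z^\top GZ$.

\begin{lemma}\label{lem:G}
Let $\omega,\mu$ be real polynomials of degree at most $N$, where $\mu$ has no
zeros in $|\zeta|\le1$. Suppose that $\Re(\omega\bar\mu)\ge0$ on $|\zeta|=1$.
Then there are $c\ge0$ and a symmetric matrix $G\ge0$ such that all real
sequences satisfy
\begin{equation}\label{eq:G}
 (\omega z)^{n+1}(\mu z)^{n+1}\ge|Z^{n+1}|_G^2-|Z^n|_G^2
 +c\big(|Z^{n+1}|^2+|(\mu z)^{n+1}|^2\big).
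\end{equation}
If $\Re(\omega\bar\mu)>0$ on $|\zeta|=1$, one can take $c>0$. If
$\deg\omega=N$ and $\omega,\mu$ are coprime, then $G$ is positive definite.
\end{lemma}

\begin{proof}
Choose $c\ge0$, positive if possible, with
$\Re(\omega\bar\mu)-c(N+|\mu|^2)\ge0$ on the circle. By the Fej\'er--Riesz theorem
this function equals $|\omega_*|^2$ for a real polynomial $\omega_*$ of degree at
most $N$. At level $n+1$, the quadratic form
$(\omega z)(\mu z)-c(|Z|^2+|\mu z|^2)-|\omega_*z|^2$ in
$z^{n+1},\dots,z^{n+1-N}$ has a symmetric matrix each of whose diagonals sums to
zero. It therefore equals $|Z^{n+1}|_G^2-|Z^n|_G^2$ for some $G$, which proves
\eqref{eq:G}. Continue an arbitrary $Z^n$ by the recurrence $\mu z=0$. The
continuation tends to zero and $|Z|_G^2$ does not increase along it, so $G\ge0$.

Suppose $|Z^n|_G=0$. Then the left side of \eqref{eq:G} is nonnegative for every
$z^{n+1}$. Hence $(\omega z)^{n+1}$ vanishes where $(\mu z)^{n+1}$ changes sign,
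and there $|Z^{n+1}|_G=0$. By induction the continuation solves both
recurrences. Under the last hypothesis their characteristic polynomials
$\xi^N\omega(1/\xi)$ and $\xi^N\mu(1/\xi)$ are coprime, so $Z^n=0$ by B\'ezout's
identity.
\end{proof}

The inequality extends componentwise to sequences in a Hilbert space. We write
$G_0$ for the positive definite matrix obtained from $\omega=\delta$, $\mu=1$,
$N=2$, and $Q^n=(q^n,q^{n-1})$.

\section{Long-time stability}\label{sec:stability}

\subsection{Uniform-in-time stability}

Our first result bounds the solutions under a condition on the oscillation of
$\kappa(\nu/\bar\nu)$. No regularity of the fields is needed.

\begin{theorem}\label{thm:stable}
Assume \eqref{eq:ratio} and
\begin{equation}\label{eq:osc}
 \kappa(r_-)-\kappa(r_+)<2 .
\end{equation}
There are $c,C>0$, depending only on $r_\pm$, $\nu_*$, $\gamma$, and $\Omega$,
such that for every $k>0$ the solutions of \eqref{eq:scheme} satisfy
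\begin{equation}\label{eq:bound}
 \|\bu^n\|^2+|q^n|^2\le K_0\big(1+c\min\{k,1\}\big)^{-n}+C(1+M_F^2),\qquad n\ge2 .
\end{equation}
Here $K_0$ is independent of $n$ and, for fixed $k$ and fixed viscosities, is
bounded on bounded sets of starting levels.
\end{theorem}

We deduce it from an estimate that will be used again in
Section~\ref{sec:repair}.

\begin{proposition}\label{prop:mult}
Assume \eqref{eq:ratio}. Let $\alpha,\mu$ be real polynomials with
$\deg\mu\le N:=\deg\alpha+2$. Suppose that $\mu$ has no zeros in $|\zeta|\le1$, is
coprime to $\alpha\delta$, and satisfies
\begin{equation}\label{eq:pos}
 \Re(\alpha\delta\,\bar\mu)\ge0,\qquad \Re(\alpha m_{r_\pm}\bar\mu)>0
 \qquad\text{on }|\zeta|=1 .
\end{equation}
Let $\bz^n\in\bV$ for $n\ge2-N$, $\bu=\alpha\bz$, and $\bw=\mu\bz$. If
\eqref{eq:mom} holds and
\begin{equation}\label{eq:qw}
 \delta_tq^{n+1}+\gamma q^{n+1}-b(\bs^n,\bs^n,\bw^{n+1})=\gamma,\qquad n\ge1,
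\end{equation}
then \eqref{eq:bound} holds, with $c,C$ depending also on $\alpha,\mu$, and with
$K_0$ controlled by $(Z^1,Q^1)$.
\end{proposition}

\begin{proof}
\emph{The energy.} Lemma~\ref{lem:G} with $\omega=\alpha\delta$ gives a positive
definite matrix $G$. With $\omega=\alpha m_{r_\pm}$ it gives matrices
$G_\pm\ge0$ and a common constant $c_0>0$. Since $m_r$ is affine in $r$,
\eqref{eq:G} also holds for $\omega=\alpha m_{\nu(x)/\bar\nu(x)}$, with $c_0$ and
the corresponding convex combination $G(x)$ of $G_\pm$. Define
\begin{align*}
 \mathcal H^n&:=\|Z^n\|_G^2+|Q^n|_{G_0}^2
 +k\int_\Omega\bar\nu\,|\eps(Z^n)|_{G(x)}^2\,dx+\frac{k\gamma}4|q^n|^2,\\
 \mathcal D^n&:=c_0\int_\Omega\bar\nu\,|\eps(Z^n)|^2\,dx+\frac\gamma4|Q^n|^2 .
\end{align*}
Test \eqref{eq:mom} with $k\bw^{n+1}$, multiply \eqref{eq:qw} by $kq^{n+1}$, and
add. The convective terms cancel. We use \eqref{eq:G} together with
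\[
 \langle\bF^{n+1},\bw^{n+1}\rangle\le c_0\nu_*\|\bw^{n+1}\|_{\bV}^2
 +\frac{M_F^2}{4c_0\nu_*},\qquad 2q^{n+1}\le|q^{n+1}|^2+1,
\]
and $2|q^{n+1}|^2=|Q^{n+1}|^2+|q^{n+1}|^2-|q^n|^2$. This yields
\begin{equation}\label{eq:step}
 \mathcal H^{n+1}+k\mathcal D^{n+1}\le\mathcal H^n+kC_F,\qquad
 C_F:=\frac{M_F^2}{4c_0\nu_*}+\frac\gamma2 .
\end{equation}

\emph{Iteration.} By Poincar\'e's inequality and the definiteness of $G$ and
$G_0$, there are $C_1,c_1>0$ independent of $k$ such that
\[
 \mathcal H^n\le C_1(1+k)\mathcal D^n,\qquad
 \mathcal H^n+k\mathcal D^n\ge c_1(1+k)\big(\|\bu^n\|^2+|q^n|^2\big).
\]
Put $\tau=k/(C_1(1+k))\ge\min\{k,1\}/(2C_1)$. The first inequality and
\eqref{eq:step} give $(1+\tau)\mathcal H^{n+1}\le\mathcal H^n+kC_F$, and hence
$\mathcal H^n\le(1+\tau)^{1-n}\mathcal H^1+C_1(1+k)C_F$. Inserting this into
\eqref{eq:step} and using the second inequality, we obtain
\[
 c_1\big(\|\bu^{n+1}\|^2+|q^{n+1}|^2\big)\le(1+\tau)^{1-n}\mathcal H^1+(C_1+1)C_F .\qedhere
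\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Choose $r_0$ with $2\kappa(r_0)=\kappa(r_-)+\kappa(r_+)$, and take $\alpha=1$,
$\mu=m_{r_0}$. Lemma~\ref{lem:symbol} gives \eqref{eq:pos} and excludes zeros of
$\mu$ in the disk. The polynomials $\mu,\delta$ are coprime because $\mu(1)=r_0$
and $\mu(3)=4-3r_0$. Finally, $\bw^{n+1}=\bu^{n+1}-(1-r_0)\bs^n$, so \eqref{eq:q}
and \eqref{eq:qw} coincide by \eqref{eq:B}.
\end{proof}

\begin{remark}[Choice of the shared field]
Let $\nu_{\max}$ and $\nu_{\min}$ be the pointwise maximum and minimum of the
sample viscosities, and take $\bar\nu=(\frac72-\sqrt7)\nu_{\max}$. The ratios
$(\frac72\mp\sqrt7)^{-1}$ correspond to $\kappa=\frac{\sqrt7}2\mp1$. Hence
Theorem~\ref{thm:stable} applies to all members if
\[
 \operatorname*{ess\,sup}\frac{\nu_{\max}}{\nu_{\min}}<\frac{11+4\sqrt7}{3}\approx7.19 .
\]
The corresponding bound in \cite[Section~3.3]{HLWZ} is $4$.
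\end{remark}

\subsection{Sharpness of the threshold 2}

The next theorem shows that the constant in \eqref{eq:osc} cannot be increased,
wherever the interval $[r_-,r_+]$ lies in $(0,\frac43)$.

\begin{theorem}\label{thm:unstable}
Let $0<r_-<r_+<\frac43$ and $\kappa(r_-)-\kappa(r_+)>2$. Let $\Omega$ be
\textup{(i)} any bounded Lipschitz domain in $\mathbb R^2$, or \textup{(ii)} any
periodic pipe. There are smooth fields $\nu,\bar\nu$ satisfying \eqref{eq:ratio}
with the following property. For both viscous forms and all $k,\gamma>0$, there
is a force with $\|\bF^n\|_{\bV'}\to0$ such that the solution of
\eqref{eq:scheme} with $\bu^0=\bu^1=0$ and $q^0=q^1=1$ satisfies
\[
 \|\bu^n\|\to\infty,\qquad q^n\to\infty .
\]
In case \textup{(ii)}, $\bar\nu$ can be any prescribed positive constant.
\end{theorem}

Call an open interval \emph{admissible} if all solutions with $M_F<\infty$ are
bounded, for every $k$, whenever $\nu/\bar\nu$ takes its values in a compact
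subset of it. Set $\kappa(0)=\infty$.

\begin{corollary}\label{cor:iff}
For $\Omega$ as in Theorem~\ref{thm:unstable}, an interval
$(r_-,r_+)\subset(0,\frac43)$ is admissible if and only if
$\kappa(r_-)-\kappa(r_+)\le2$. In particular, $(r_-,\frac43)$ is admissible if and
only if $r_-\ge\frac4{19}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:stable} or Theorem~\ref{thm:unstable} to compact
subintervals. The function $\kappa$ is continuous and strictly decreasing, with
$\kappa(\frac43)=0$ and $\kappa(\frac4{19})=2$.
\end{proof}

We first reduce Theorem~\ref{thm:unstable} to finding a periodic sequence of
steady Euler flows $\bS^n$ on which the linear part produces energy. A small
perturbation of $\bS^n$ must supply the convective force that sustains them.

\begin{lemma}\label{lem:glue}
Fix $k,\gamma,a>0$ and $p\in\mathbb N$, and put $M=h^{-a}$. For small $h>0$ let
$\bU_h^n,\bv_h^n\in\bV$ be $p$-periodic in $n\in\mathbb Z$, with $\bU_h^n$
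continuous in $h$. Suppose that $\bS_h^n:=2\bU_h^n-\bU_h^{n-1}$ satisfies
$B(\bS_h^n,\bS_h^n)=0$ in $\bV'$, and that, as $h\to0$,
\begin{gather}
 \|\bU_h^n\|_{\bV}\le C,\qquad M\|\bU_h^n\|\to\infty,\qquad
 -\langle\mathcal L^n\bU_h,\bU_h^{n+1}\rangle\ge c>0,\label{eq:H1}\\
 M\big\|\mathcal L^n\bU_h+B(\bS_h^n,\bv_h^n)+B(\bv_h^n,\bS_h^n)\big\|_{\bV'}
 +M^{-1}\big(\|\bv_h^n\|_{\bV}+\|\bv_h^n\|_{L^4}^2\big)\to0 .\label{eq:H2}
\end{gather}
Then there are a force and a solution as in Theorem~\ref{thm:unstable}.
\end{lemma}

\begin{proof}
Write $M_n=h_n^{-a}$ and $\bU_n^l=\bU_{h_n}^l$. By continuity we can let
$1\geq h_n\downarrow0$ so slowly that
$\max_l\|M_n\bU_n^l-M_{n-1}\bU_{n-1}^l\|_{\bV}\to0$. Put $\bS^n=\bS_{h_n}^n$ and
$\bv^n=\bv_{h_n}^n$. By \eqref{eq:H1} there are $c_2,C_2>0$ with
$2c_2\le-\langle\mathcal L^n\bU_n,\bU_n^{n+1}\rangle\le C_2/2$ for all $n$.

\emph{The scalar recursion.} Let $n_0\ge2$, and let
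$W^n\in[c_2M_n^2,C_2M_n^2]$ be given for $n\ge n_0$. Set $\tilde q^n=1$ for
$n\le n_0$. For $n\ge n_0$ let $\tilde q^{n+1}$ be the unique positive root of the
quadratic equation
\begin{equation}\label{eq:quad}
 \tilde q^{n+1}\big(\delta_t\tilde q^{n+1}+\gamma\tilde q^{n+1}-\gamma\big)=W^n .
\end{equation}
As in \eqref{eq:step}, the energy
$\mathcal E^n=|\tilde Q^n|_{G_0}^2+\frac{k\gamma}4|\tilde q^n|^2$ satisfies
$(1+c')\mathcal E^{n+1}\le\mathcal E^n+k(W^n+\gamma/2)$ for some $c'>0$. Since
$M_n\ge1$ is nondecreasing, $\tilde q^{n+1}\le C_3M_n$. The bracket in
\eqref{eq:quad} is then $O(M_n)$, so that $\tilde q^{n+1}\ge c_3M_n$. The
constants $c_3,C_3>0$ depend only on $c_2,C_2,k,\gamma$.

\emph{The velocity.} Let $\mathcal K$ be the set of sequences
$(q^{n+1})_{n\ge n_0}$ with $c_3M_n\le q^{n+1}\le C_3M_n$. For $q\in\mathcal K$
define $\bu^0=\bu^1=0$ and
\[
 2\bu^n-\bu^{n-1}=\bs^n:=M_n\bS^n+\sigma_n\bv^n,\qquad n\ge2,
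\]
where $\sigma_n=0$ for $n<n_0$ and $\sigma_n=1/q^{n+1}$ for $n\ge n_0$. Below,
$o(1)$ refers to $n\to\infty$ and is uniform in $n_0$ and $q$. The difference
$\by^n=\bu^n-M_n\bU_n^n$ satisfies
\[
 2\by^n-\by^{n-1}=\sigma_n\bv^n+M_{n-1}\bU_{n-1}^{n-1}-M_n\bU_n^{n-1}=o(1)
 \quad\text{in }\bV .
\]
Hence $\bu^l=M_n\bU_n^l+o(1)$ in $\bV$ for $l=n-1,n,n+1$. For $n\ge n_0$,
\eqref{eq:B} and \eqref{eq:H2} now give, in $\bV'$,
\begin{equation}\label{eq:force}
\begin{aligned}
 q^{n+1}B(\bs^n,\bs^n)
 &=M_n\big(B(\bS^n,\bv^n)+B(\bv^n,\bS^n)\big)+\sigma_nB(\bv^n,\bv^n)\\
 &=-M_n\mathcal L^n\bU_n+o(1)=-\mathcal L^n\bu+o(1).
\end{aligned}
\end{equation}
Therefore
\[
 W^n(q):=q^{n+1}b(\bs^n,\bs^n,\bu^{n+1})
 =-M_n^2\langle\mathcal L^n\bU_n,\bU_n^{n+1}\rangle+o(M_n).
\]
We fix $n_0$ so large that $W^n(q)\in[c_2M_n^2,C_2M_n^2]$ for all $n\ge n_0$ and
$q\in\mathcal K$.

\emph{The fixed point.} With $W^n=W^n(q)$, \eqref{eq:quad} defines a map
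$q\mapsto\tilde q$ of $\mathcal K$ into itself. Each coordinate of $\tilde q$
depends continuously on finitely many coordinates of $q$. The set $\mathcal K$ is
convex and compact in the product topology, so the Schauder--Tychonoff theorem
gives a fixed point. Extend it by $q^n=1$ for $n\le n_0$. It satisfies
\eqref{eq:q} for $n\ge n_0$ by \eqref{eq:quad}, and for $n<n_0$ because then
$B(\bs^n,\bs^n)=0$. Define $\bF^{n+1}$ by \eqref{eq:mom}. By \eqref{eq:force} it
tends to zero, while $q^{n+1}\ge c_3M_n$ and
$\|\bu^n\|\ge M_n\|\bU_n^n\|-o(1)$ tend to infinity.
\end{proof}

We next choose the viscosities. In polar coordinates $(\varrho,\vartheta)$, for
an integer $p$, put $c_n(\vartheta)=\cos(\vartheta-2\pi n/p)$ and
\begin{equation}\label{eq:D}
 g(\vartheta,\xi):=\sum_{l\ge0}2^{-l-1}e^{i\xi(c_0-c_{1-l})(\vartheta)},\qquad
 D(\varrho,\xi):=\int_0^{2\pi}\big(\bar\nu(g-1)+\nu\big)\,d\vartheta .
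\end{equation}
In the construction, $g$ will be the local ratio of the complex amplitudes of
$\bU^1$ and $\bS^0$, and $D$ will describe the net viscous force along a
streamline. The next lemma makes this force vanish while the viscous work has the
unstable sign.

\begin{lemma}\label{lem:visc}
Let $r_\pm$ be as in Theorem~\ref{thm:unstable} and $R>0$. There are a prime $p$,
a number $\xi_0>0$, and smooth positive functions $\nu,\bar\nu$ on $\mathbb R^2$,
invariant under rotation by $2\pi/p$, such that $r_-<\nu/\bar\nu<r_+$ and, at
$(\varrho,\xi)=(R,\xi_0)$,
\begin{equation}\label{eq:design}
 D=0,\qquad \partial_\varrho D=-i\,\partial_\xi D\ne0,\qquad
 \mathcal W:=-\Re\int_0^{2\pi}\big(\bar\nu(g-1)+\nu\big)\bar g\,d\vartheta>0 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Two frequencies.} Choose $r_-<r_1<r_0<r_2<r_+$ with
$|\kappa(r_j)-\kappa(r_0)|>1$ for $j=1,2$. For $\zeta=e^{-i\theta}$ put
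$g_\theta=1/(2\zeta-\zeta^2)$, so that $g_\theta m_r=g_\theta-1+r$. By
Lemma~\ref{lem:symbol} there are $\theta_1,\theta_2\in(0,\pi)$ with
\begin{equation}\label{eq:disk}
 \Re\big[(g_{\theta_j}-1+r_j)\overline{(g_{\theta_j}-1+r_0)}\big]<0 .
\end{equation}
These are open conditions, so we may take $\theta_j\in2\pi\mathbb Z/p$ with $p$ a
large prime. Put $(r_3,\theta_3)=(r_1,-\theta_1)$ and
$(r_4,\theta_4)=(r_2,-\theta_2)$. Inequality \eqref{eq:disk} says that
$1-g_{\theta_j}$ lies in the open disk whose diameter joins $r_j$ and $r_0$. Also,
$g_\theta$ is not real for $0<|\theta|<\pi$. Hence the four numbers
$g_{\theta_j}-1+r_j$ lie in the four open quadrants, one in each.

\emph{Four directions.} Let $\omega=e^{2\pi i/p}$. The numbers $1-\omega^n$,
$1\le n<p$, are linearly independent over $\mathbb Q$. Indeed, a relation would
give a polynomial of degree less than $p$ that vanishes at $1$ and is divisible
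by the $p$th cyclotomic polynomial. Consequently every nontrivial rational
relation among the $4(p-1)$ numbers
\[
 (c_0-c_n)(\vartheta_j)=\Re\big[e^{-i\vartheta_j}(1-\omega^n)\big],
 \qquad 1\le n<p,\quad 1\le j\le4,
\]
holds only on a null set of $(\vartheta_1,\dots,\vartheta_4)$. Fix the angles
outside all these sets. By Kronecker's theorem there is $\xi_0>0$ for which
$e^{i\xi_0(c_0-c_n)(\vartheta_j)}$ is as close as we wish to $e^{in\theta_j}$, for
all $j$ and, by periodicity, for all $n\in\mathbb Z$. Since
$c_n(\vartheta-2\pi m/p)=c_{n+m}(\vartheta)$, it follows that $g(\cdot,\xi_0)$ is
close to $\sum_l2^{-l-1}e^{i(1-l)\theta_j}=g_{\theta_j}$ at every point of
$\vartheta_j+2\pi\mathbb Z/p$.

Let $\varphi_j>0$ be a smooth $2\pi/p$-periodic probability density on the circle,
concentrated near these points, and put
$D_j(\xi)=\int\varphi_j\,(g-1+r_j)\,d\vartheta$. If the approximations are close
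enough, the $D_j(\xi_0)$ lie in the four open quadrants, and by \eqref{eq:disk}
\begin{equation}\label{eq:neg}
 \Re\int_0^{2\pi}\varphi_j\,(g-1+r_j)\overline{(g-1+r_0)}\,d\vartheta<0
 \qquad\text{at }\xi=\xi_0 .
\end{equation}

\emph{The weights.} The $D_j(\xi_0)$ span $\mathbb C$ over $\mathbb R$, and
$\sum a_jD_j(\xi_0)=0$ for some $a_j>0$. The analytic function $\sum a_jD_j$ is
positive at $\xi=0$, so its zero at $\xi_0$ has finite order $m$. If $m>1$,
replace $\xi_0$ by $\xi_0+\epsilon$ and restore the zero by changing the $a_j$ by
$O(\epsilon^m)$. The derivative then has size $\epsilon^{m-1}$, and the strict
inequalities persist for small $\epsilon$. So we may assume
$\sum a_jD_j'(\xi_0)\ne0$. Choose smooth positive functions $a_j(\varrho)$ with
$a_j(R)=a_j$ and $\sum a_j'(R)D_j(\xi_0)=-i\sum a_jD_j'(\xi_0)$. Near $\varrho=R$
set
\[
 \bar\nu=\sum_ja_j(\varrho)\varphi_j(\vartheta),\qquad
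 \nu=\sum_jr_ja_j(\varrho)\varphi_j(\vartheta),
\]
and interpolate to the constants $\bar\nu=1$, $\nu=r_0$ by a radial cutoff. The
first two conditions in \eqref{eq:design} hold by construction. Because $D=0$, we
may replace $\bar g$ by $\overline{g-1+r_0}$ in $\mathcal W$, and \eqref{eq:neg}
gives $\mathcal W>0$.
\end{proof}

Appendix~\ref{app} derives the hypotheses of Lemma~\ref{lem:glue} from
\eqref{eq:design}, which completes the proof of Theorem~\ref{thm:unstable}.

\subsection{The full range for a filtered scalar equation}\label{sec:repair}

The obstruction can be removed without changing the momentum equation. Given
$r_\pm$, fix
\begin{equation}\label{eq:param}
 \Lambda=\frac1{r_-},\qquad 0<1-\beta<\frac{\min\{r_-,4-3r_+\}}{16\Lambda} .
\end{equation}
Starting from $\by^1=0$, replace \eqref{eq:q} by \eqref{eq:qw} with
\begin{equation}\label{eq:filter}
 \by^{n+1}=\beta\by^n+\bu^{n+1}-\bs^n,\qquad
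 \bw^{n+1}=\bu^{n+1}+\Lambda(\by^{n+1}+\by^n).
\end{equation}
The two linear solves are unchanged, and the coefficient of $q^{n+1}$ becomes
$\frac3{2k}+\gamma+(1+\Lambda)a_k(\bu_2,\bu_2)>0$. Along a smooth solution
$\bu^{n+1}-\bs^n=O(k^2)$, so $\by^n=O(k^2)$ and the truncation error remains of
second order.

\begin{theorem}\label{thm:repair}
Under \eqref{eq:ratio} alone, the solutions of \eqref{eq:mom}, \eqref{eq:qw},
\eqref{eq:filter} with the parameters \eqref{eq:param} satisfy \eqref{eq:bound}
for every $k>0$, with $c,C$ depending also on $\beta$.
\end{theorem}

\begin{proof}
Take $\alpha=1-\beta\zeta$ and $\mu=\alpha+\Lambda(1+\zeta)(1-\zeta)^2$. Define
$\bz^n=\beta\bz^{n-1}+\bu^n$ for $n\ge0$, where
$\bz^{-1}=((2-\beta)\bu^0-\bu^1)/(1-\beta)^2$. Then $\bz^1-2\bz^0+\bz^{-1}=0$, so
$\bu=\alpha\bz$, $\by=(1-\zeta)^2\bz$, and $\bw=\mu\bz$. We check the hypotheses
of Proposition~\ref{prop:mult}.

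On the unit circle $|1-\zeta|\le2|\alpha|$, and hence
\[
 \Big|\frac\mu\alpha-1-\Lambda(1-\zeta^2)\Big|
 =\Lambda(1-\beta)\frac{|1-\zeta^2|}{|\alpha|}\le4\Lambda(1-\beta).
\]
For $r\in[r_-,r_+]$ we have $|m_r|\le4$ and, using \eqref{eq:polar},
\[
 \Re\big[m_r\big(1+\Lambda(1-\bar\zeta^2)\big)\big]
 =r\cos^2\tfrac\theta2+(4-3r)\sin^2\tfrac\theta2+2(\Lambda r-1+r)\sin^2\theta
 \ge\min\{r_-,4-3r_+\}.
\]
Thus $\Re(\alpha m_r\bar\mu)>0$ by \eqref{eq:param}. The function
$\mu/(\alpha m_r)$ is analytic on the closed disk, so its real part is positive
there too, and $\mu$ has no zeros in the disk. Next,
\[
 \Re(\alpha\delta\bar\mu)=|\alpha|^2\Re\delta+\Lambda(3-\beta)|1-\zeta|^2\sin^2\theta\ge0 .
\]
Finally, $\mu$ is positive at the zeros $1$, $3$, $1/\beta$ of $\alpha\delta$.
\end{proof}

The same proof applies if the convective terms are deleted. So the Stokes part of
\eqref{eq:scheme} is stable on the full range, and the growth in
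Theorem~\ref{thm:unstable} is a nonlinear effect.

\section{Concluding remarks}\label{sec:conclusions}

Among conditions on the range of $\nu/\bar\nu$, the bound $2$ on the oscillation
of $\kappa(\nu/\bar\nu)$ is the optimal one for long-time stability of the
mr-SAV--BDF2 ensemble method. The full range fails for the original scheme and
holds for the filtered one.

Several points are not settled here. We do not decide the case in which the
oscillation equals $2$. Sharpness is proved in planar domains, with a variable
$\bar\nu$, and in periodic pipes, with a constant $\bar\nu$. It is not proved in
bounded three-dimensional domains, or for constant $\bar\nu$ in the plane. The
unbounded solutions belong to the space-continuous scheme. They use a
time-dependent force and develop arbitrarily fine scales, and we make no claim
about a fixed mesh or a steady force. For the filtered scheme we have proved
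stability and consistency, but no error estimate.

\appendix
\section{Construction of the wave packets}\label{app}

Fix $k,\gamma>0$. Translate the planar domain so that it contains the disk
$|x|<2R$, and take $p,\xi_0,\nu,\bar\nu$ from Lemma~\ref{lem:visc}. All fields
below are supported in a fixed annulus inside this disk. The fields of index $n$
are obtained from those of index $0$ by rotation through $2\pi n/p$. In both cases
we put
\begin{equation}\label{eq:U}
 \bU^n:=\sum_{l\ge0}2^{-l-1}\bS^{n-l},\qquad \bm f:=\mathcal L^0\bU,\qquad
 \mathcal B\bv:=B(\bS^0,\bv)+B(\bv,\bS^0).
\end{equation}
Then $2\bU^n-\bU^{n-1}=\bS^n$, and by symmetry it suffices to check
\eqref{eq:H1} and \eqref{eq:H2} for $n=0$. Let $J$ be a large integer. The
constants implied by $\lesssim$, $\asymp$, and $O(\cdot)$ may depend on $J$ but
not on $h$. \emph{Exponents denoted by $C$ are independent of $J$.}

\subsection{The vortex profile}\label{app:profile}

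Consider case (i). Let $x_n=h(\cos\frac{2\pi n}p,\sin\frac{2\pi n}p)$, and use polar
coordinates $(\varrho,\vartheta)$ centered at $x_0$. Near $\varrho=R$ the
viscosities are smooth functions of $(\varrho,\vartheta,h)$, and
\[
 |x-x_n|=\varrho+h\tau_n,\qquad \tau_n=(c_0-c_n)(\vartheta)+O(h),
\]
with $\tau_n$ smooth in $(\varrho,\vartheta,h)$. Put
\[
 t=\frac{\varrho-R}{\sqrt h},\qquad
 \mathsf e=\exp\Big(\frac{i\xi_0(\varrho-R)}h-\frac{t^2}2\Big),
\]
and let $\chi(\varrho)$ be a fixed cutoff of small support, equal to one near $R$.

A \emph{packet} is a function with an asymptotic expansion
$\chi\,\mathsf e\sum_{j\ge0}h^{j/2}A_j(t,\vartheta)$, where the $A_j$ are
polynomials in $t$ with smooth periodic coefficients. We mean that the remainder
after $m$ terms is uniformly $O(h^{m/2})$, also after applying any product of
$h\partial_\varrho$ and $\partial_\vartheta$. By Taylor's formula, packets are
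preserved by these two derivatives, by multiplication by smooth functions of
$(\varrho,\vartheta,h)$, and by the substitutions
$\varrho\mapsto\varrho+h\tau_n$. On the amplitude $A=\sum h^{j/2}A_j$,
\begin{equation}\label{eq:rules}
\begin{aligned}
 h\partial_\varrho\quad&\text{acts as}\quad i\xi_0+\sqrt h\,(\partial_t-t),\\
 \varrho\mapsto\varrho+h\tau_n\quad&\text{acts as}\quad
 e^{i\xi_0\tau_n}\big(1+\sqrt h\,\tau_n(\partial_t-t)+O(h)\big).
\end{aligned}
\end{equation}

With $\nabla^\perp=(-\partial_2,\partial_1)$, define
\[
 \Psi(\varrho)=h^{7/4}\chi\,\Re(\mathsf eA),\qquad
 A=1+\sum_{j=1}^Jh^{j/2}A_j(t),\qquad
 \bS^n=\nabla^\perp\big[\Psi(|x-x_n|)\big].
\]
Each $\bS^n$ is a circular vortex, so $(\bS^n\cdot\nabla)\bS^n$ is a gradient and
$B(\bS^n,\bS^n)=0$ in $\bV'$. Let $\Psi_1$ be the stream function of $\bU^1$ given
by \eqref{eq:U}. For both viscous forms,
\[
 \curl\bm f=-\bar\nu\Delta^2(\Psi_1-\Psi)-\nu\Delta^2\Psi+\cdots,
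\]
where the omitted terms, including the time difference, contain at most three
derivatives of the stream functions. Hence $-h^{9/4}\curl\bm f$ is the real part
of a packet. The integral of its amplitude over $\vartheta$ has the form
$\sum_jh^{j/2}\mathcal D_jA$, where the $\mathcal D_j$ are linear maps on
polynomials in $t$.

Only the terms with four $\varrho$-derivatives contribute to $\mathcal D_0$ and
$\mathcal D_1$. By \eqref{eq:rules}, these two maps are obtained by expanding
$\xi^4D(\varrho,\xi)$ to first order at $(R,\xi_0)$, with
$\varrho-R=\sqrt h\,t$ and $\xi-\xi_0=-i\sqrt h(\partial_t-t)$. By
\eqref{eq:design},
\begin{equation}\label{eq:transport}
 \mathcal D_0=0,\qquad
 \mathcal D_1=\xi_0^4\big(t\,\partial_\varrho D-i\partial_\xi D\,(\partial_t-t)\big)
 =-i\xi_0^4\,\partial_\xi D\;\partial_t .
\end{equation}
Thus $\mathcal D_1$ annihilates constants and is surjective on polynomials. With
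$A_0=1$, we solve $\mathcal D_1A_j=-\sum_{l=2}^{j+1}\mathcal D_lA_{j+1-l}$ for
$j=1,\dots,J$. The angular mean of $\curl\bm f$ is then $O(h^{J/2-C})$.

We may therefore integrate the amplitude of $\varrho^2\curl\bm f$ in $\vartheta$,
term by term. We can also invert $h\partial_\varrho$ by a finite Neumann series,
using \eqref{eq:rules}. This gives a function $P_0$, equal to $h^{-C}$ times the
real part of a packet with finitely many terms, such that
\begin{equation}\label{eq:P0}
 h^{3/4}\partial_\vartheta\partial_\varrho P_0=-\varrho^2\curl\bm f+O(h^{J/2-C})
 \qquad\text{uniformly.}
\end{equation}

The same expansions show that $\|\bS^n\|\asymp h$ and that, in $L^2$,
\[
 \eps(\bS^n)=-\xi_0^2h^{-1/4}\Re\big(\mathsf e\,e^{i\xi_0(c_0-c_n)}\big)\,\Xi(\vartheta)+o(1),
\]
where $\Xi$ is a matrix of norm one that does not depend on $n$. So
$\|\bU^n\|_{\bV}\lesssim1$. All $\bU^n$ have the same $L^2$ norm, whence
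$\|\bU^n\|\ge\|\bS^n\|/3\gtrsim h$. In $\langle\bm f,\bU^1\rangle$ the time
difference contributes $O(h^2)$, and the terms containing $\mathsf e^2$ or its
conjugate tend to zero by oscillation. Therefore
\begin{equation}\label{eq:work}
 -\langle\bm f,\bU^1\rangle\longrightarrow\tfrac12\sqrt\pi\,R\,\xi_0^4\,\mathcal W>0 .
\end{equation}
This proves \eqref{eq:H1} for any $a>1$.

\subsection{The linearized Euler equation}

It remains to solve $\mathcal B\bv=-\bm f$ approximately. Write
$\bS^0=h^{3/4}w(\varrho)\bm e_\vartheta$, and let primes denote
$\varrho$-derivatives. We have
$\curl\mathcal B\bv=\bS^0\cdot\nabla\curl\bv+\bv\cdot\nabla\curl\bS^0$. In polar
coordinates this reads
\begin{equation}\label{eq:Rayleigh}
 \varrho^2\curl\mathcal B\nabla^\perp\phi=h^{3/4}\partial_\vartheta\mathcal R\phi,\qquad
 \mathcal R\phi:=\big(\varrho(w\phi'-w'\phi)\big)'+\frac w\varrho(\partial_\vartheta^2+1)\phi .
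\end{equation}
By density it holds in the sense of distributions for $\phi\in H^1$, with
$\mathcal B$ written in divergence form.

Let $L=\log(1/h)$ and $\ell=\sqrt h\,L$, and let $I$ be the interval of $\varrho$
on which $|t|\le2L$. For $|t|\ge L$ every packet is $O(h^m)$ for all $m$. On $I$,
the function $w=\Re[h\partial_\varrho(\mathsf eA)]$ has amplitude $i\xi_0+o(1)$, and
the $t$-derivatives of this amplitude are $o(1)$. Hence
\[
 w=E\sin\Phi,\qquad E\asymp e^{-t^2/2},\qquad h\Phi'\asymp1,\qquad
 h^j|E^{(j)}|\lesssim E,\qquad h^j|\Phi^{(j)}|\lesssim1\quad(j\ge1).
\]
Put $\|P\|_*=\max_{0\le j\le2}\sup_Ih^j|P^{(j)}|/E$. The next lemma integrates the
leading part of \eqref{eq:Rayleigh} through the zeros of $w$. The logarithms are
the classical critical-layer singularities of Rayleigh's equation \cite{DR}.

\begin{lemma}\label{lem:Rayleigh}
There are linear operators $T,K$ on $C^2(I)$ such that $KP\in C^2(I)$, $\phi=TP$
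is absolutely continuous, and
\[
 \varrho(w\phi'-w'\phi)=P,\qquad (KP)'=\frac{w\phi}\varrho,\qquad
 \|KP\|_*\lesssim\ell^2\|P\|_* .
\]
If $\|P\|_*\le1$, then, away from the zeros of $w$,
\begin{equation}\label{eq:phi}
 |\phi|\lesssim\ell,\qquad
 |\phi'|\lesssim h^{-1}\big(1+\big|\log|\sin\Phi|\big|\big),\qquad
 |\phi''|\lesssim h^{-2}|\sin\Phi|^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\|P\|_*\le1$, $\psi_0=P/(\varrho E^2\Phi')$, and $\psi_1=\psi_0'/\Phi'$. Then
$|\psi_j|+h|\psi_j'|\lesssim h/E$ for $j=0,1$. Define
\[
 \phi=-E\psi_0\cos\Phi+w\Big(\psi_1\log|\sin\Phi|
 -\int_R^\varrho\psi_1'\log|\sin\Phi|\,d\varrho'\Big)+c\,w ,
\]
where the constant $c$ is determined by $\int_Iw\phi/\varrho=0$. This function is
absolutely continuous, and between the zeros of $w$ differentiation gives
$(\phi/w)'=P/(\varrho w^2)$.

We have $\int_I|\log|\sin\Phi||\lesssim\ell$, and $E(\varrho)\lesssim E(\varrho')$
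for $\varrho'$ between $R$ and $\varrho$. So $|\phi-cw|\lesssim\ell$. Since
$\int_I|w|\asymp\int_Iw^2\asymp\sqrt h$, also $|c|\lesssim\ell$. This gives the
first bound in \eqref{eq:phi}. The second follows by differentiating the formula
for $\phi$, and the third from $w\phi''=w''\phi+(P/\varrho)'$.

Let $KP$ be the primitive of $w\phi/\varrho$ that vanishes at both ends of $I$; it
exists by the choice of $c$. Integrating from the nearer end gives
$|KP|\lesssim\ell^2E$. Moreover $|(KP)'|\lesssim\ell E$. The identity
$(w\phi)'=2w'\phi+P/\varrho$ shows that $(KP)''$ is continuous and
$O(h^{-1}\ell E)$. As $h\le\ell$, the bound on $\|KP\|_*$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable} in case \textup{(i)}]
\emph{Iteration.} The operators $T,K$ act in $\varrho$ and commute with
$\partial_\vartheta$, and
$\mathcal RTP=\partial_\varrho\big(P+(\partial_\vartheta^2+1)KP\big)$. Take
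\[
 P=\sum_{j=0}^{J-1}\big({-(\partial_\vartheta^2+1)K}\big)^jP_0,\qquad \phi=TP .
\]
Every $\vartheta$-derivative of $P_0$ has $\|\cdot\|_*$-norm $O(h^{-C})$, and
$\ell^2\lesssim\sqrt h$. Hence
$\partial_\vartheta\mathcal R\phi=\partial_\vartheta\partial_\varrho P_0+O(h^{J/2-C})$
on $I$. Moreover, $\phi$ and its $\vartheta$-derivatives satisfy \eqref{eq:phi} up
to a factor $h^{-C}$.

Let $\chi_I$ be a smooth function of $t/L$, supported in the interior of $I$ and
equal to one for $|t|\le L$, and put $\bv_0=\nabla^\perp(\chi_I\phi)$. We have
\[
 \mathcal R(\chi_I\phi)=\chi_I\mathcal R\phi+\chi_I'P+(\varrho\chi_I'w\phi)' .
\]
The last two terms and their $\vartheta$-derivatives are $O(h^{-C}E)$ and are
supported in $|t|\ge L$, so they are smaller than every power of $h$. By
\eqref{eq:P0} and \eqref{eq:Rayleigh}, $\curl(\bm f+\mathcal B\bv_0)=O(h^{J/2-C})$
uniformly. On the disk $|x|<2R$, every $\bz\in\bV$ equals $\nabla^\perp\psi$ for a
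function $\psi$ whose $L^2$ norm there is $O(\|\bz\|)$. Integration by parts
therefore gives
\begin{equation}\label{eq:res}
 \|\bm f+\mathcal B\bv_0\|_{\bV'}\lesssim h^{J/2-C}.
\end{equation}

\emph{Regularization.} The field $\bv_0$ need not lie in $H^1$. Let $\eta$ be a
smooth function that vanishes on $[-1,1]$ and equals one outside $[-2,2]$. With
$\lambda=h^{J/2}$, set
\[
 \phi_\lambda(\varrho,\vartheta)=\phi(R,\vartheta)
 +\int_R^\varrho\eta\Big(\frac{\sin\Phi}\lambda\Big)\phi'\,d\varrho',
 \qquad \bv=\nabla^\perp(\chi_I\phi_\lambda).
\]
The subset of $I$ where $|\sin\Phi|\le2\lambda$ has measure $O(\lambda)$, and
$|\log\lambda|\lesssim h^{-1}$. Thus \eqref{eq:phi} gives
\[
 |\phi-\phi_\lambda|+|\partial_\vartheta(\phi-\phi_\lambda)|+|w|\,|\phi'-\phi_\lambda'|
 \lesssim h^{-C}\lambda,\qquad
 \|\bv\|_{\bV}\lesssim h^{-C}\lambda^{-1/2},\qquad \|\bv\|_{L^4}^2\lesssim h^{-C}.
\]
In particular,
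$\|\mathcal B(\bv-\bv_0)\|_{\bV'}\le2\||\bS^0|\,|\bv-\bv_0|\|\lesssim h^{J/2-C}$, so
\eqref{eq:res} also holds for $\bv$.

Take $M=h^{-J/3}$. The left side of \eqref{eq:H2} is then $O(h^{J/12-C})$, which
tends to zero once $J$ is large. The fields $\bU^n$ depend continuously on $h$,
and Lemma~\ref{lem:glue} applies.
\end{proof}

\subsection{Constant shared viscosity in a pipe}

In a pipe, every axial field independent of $x_3$ is a steady Euler flow. The
level curves of the packet then need not be circles, and this allows a constant
$\bar\nu$.

\begin{proof}[Proof of Theorem~\ref{thm:unstable} in case \textup{(ii)}]
\emph{Change of angle.} Let $\nu_0>0$ be the prescribed shared viscosity, and let
$\mathsf m(\varrho)$ be the angular mean of the function $\bar\nu$ of
Lemma~\ref{lem:visc}. Define $\sigma(\varrho,\vartheta)$ by
$\int_0^\sigma\bar\nu(\varrho,\vartheta')\,d\vartheta'=\mathsf m(\varrho)\vartheta$.
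Then $\sigma(\varrho,\vartheta+2\pi/p)=\sigma(\varrho,\vartheta)+2\pi/p$. Replace
$\bar\nu$ by $\nu_0$, $\nu$ by $\nu_0\,(\nu/\bar\nu)(\varrho,\sigma)$, and
$c_n(\vartheta)$ by $c_n(\sigma)$. By a change of variable, the integrals defining
$D$ and $\mathcal W$ are multiplied by $\nu_0/\mathsf m(\varrho)$. So
\eqref{eq:design} persists.

\emph{The fields.} On the cross-section, near $|x|=R$, use the coordinates
$\vartheta=\arg x$ and $\varrho=|x|-hc_0(\sigma(|x|,\vartheta))$. Rotation through
$2\pi n/p$ replaces $\varrho$ by $\varrho+h\tau_n$, where
$\tau_n=(c_0-c_n)(\sigma)+O(h)$, and $\vartheta$ by $\vartheta-2\pi n/p$. Set
\[
 \bS^0=h^{3/4}\chi\,\Re(\mathsf eA)\,\bm e_3,\qquad
 A=\sum_{j=0}^Jh^{j/2}A_j(t,\vartheta),\qquad
 \bv=h^{-3}\chi_1(\varrho)\nabla^\perp\varrho,
\]
where $\chi_1$ is a cutoff equal to one on the support of $\chi$. Both fields lie
in $\bV$, and $B(\bS^0,\bS^0)=B(\bS^0,\bv)=0$. Hence
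$\mathcal B\bv=h^{-3}\mathsf j\,\partial_\vartheta\bS^0$ with
$\mathsf j=\nabla^\perp\varrho\cdot\nabla\vartheta=\varrho^{-1}+O(h)$. For both
viscous forms $\bm f$ is axial, with principal part
$-\nu_0\Delta(\bU^1-\bS^0)-\nu\Delta\bS^0$.

\emph{The amplitude.} The equation $\bm f+\mathcal B\bv=0$ becomes
\begin{equation}\label{eq:pipe}
 \partial_\vartheta A+h\sum_{l\ge0}h^{l/2}\mathcal P_lA=0,
\end{equation}
where the $\mathcal P_l$ are linear maps on polynomials in $t$ with smooth periodic
coefficients. On polynomials independent of $\vartheta$, the calculation
\eqref{eq:transport} applies with the symbol $\varrho\,\xi^2D(\varrho,\xi)$. It
shows that the angular mean of $\mathcal P_0$ vanishes on them, and that the mean
of $\mathcal P_1$ is a nonzero multiple of $\partial_t$.

Split $A_j=A_j^\circ+\tilde A_j$, where $A_j^\circ$ is the angular mean, and take
$A_0=1$, $\tilde A_1=0$. The terms of order $h^{j/2}$ in \eqref{eq:pipe} read
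\[
 \partial_\vartheta\tilde A_j=-\sum_{l=0}^{j-2}\mathcal P_lA_{j-2-l},\qquad j\ge2 .
\]
This determines $\tilde A_j$ provided the right side has mean zero, which is
automatic for $j=2,3$. For $j\ge4$ the mean does not involve $A_{j-2}^\circ$. It
equals a nonzero multiple of $\partial_tA_{j-3}^\circ$ plus terms in
$\tilde A_{j-2}$, $\tilde A_{j-3}$, and $A_0,\dots,A_{j-4}$. So the condition of
order $j$ can be met by the choice of $A_{j-3}^\circ$, and this fixes
$\tilde A_{j-1}$ for the next order. All $A_j$ are obtained by induction.

It follows that $\|\bm f+\mathcal B\bv\|_{\bV'}\lesssim h^{J/2-C}$, while
$\|\bv\|_{C^1}\lesssim h^{-3}$. This gives \eqref{eq:H2} with $M=h^{-J/3}$ and $J$
large. The calculation leading to \eqref{eq:work} gives \eqref{eq:H1}, with
$\xi_0^2$ in place of $\xi_0^4$ and an additional factor $|\mathbb T|$.
Lemma~\ref{lem:glue} completes the proof.
\end{proof}

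\begin{thebibliography}{99}

\bibitem{BC}
C.~Baiocchi and M.~Crouzeix, \emph{On the equivalence of A-stability and
G-stability}, Appl. Numer. Math., 5 (1989), pp.~19--22.

\bibitem{Dahlquist}
G.~Dahlquist, \emph{G-stability is equivalent to A-stability}, BIT, 18 (1978),
pp.~384--401.

\bibitem{Davies}
E.~B. Davies, \emph{Semi-classical states for non-self-adjoint Schr\"odinger
operators}, Comm. Math. Phys., 200 (1999), pp.~35--41.

\bibitem{DR}
P.~G. Drazin and W.~H. Reid, \emph{Hydrodynamic Stability}, 2nd ed., Cambridge
University Press, 2004.

\bibitem{GJW}
M.~Gunzburger, N.~Jiang, and Z.~Wang, \emph{A second-order time-stepping scheme
for simulating ensembles of parameterized flow problems}, Comput. Methods Appl.
Math., 19 (2019), pp.~681--701.

\bibitem{HLWZ}
D.~Han, J.~Liu, X.~Wang, and Z.~Zheng, \emph{An efficient long-time stable
second-order ensemble method for the parameterized Navier--Stokes equations},
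arXiv:2611.28896, 2026.

\bibitem{HW}
D.~Han and X.~Wang, \emph{A highly efficient second-order
long-time-dynamics-preserving scheme for geophysical fluid models},
arXiv:2510.05360, 2025.

\bibitem{HSW}
F.~Huang, J.~Shen, and X.~Wang, \emph{High-order long-time stable methods for the
forced incompressible Navier--Stokes equations}, arXiv:2611.10436, 2026.

\bibitem{JL}
N.~Jiang and W.~Layton, \emph{An algorithm for fast calculation of flow
ensembles}, Int. J. Uncertain. Quantif., 4 (2014), pp.~273--301.

\bibitem{JY}
N.~Jiang and H.~Yang, \emph{Stabilized scalar auxiliary variable ensemble
algorithms for parameterized flow problems}, SIAM J. Sci. Comput., 43 (2021),
pp.~A2869--A2896.

\bibitem{MT}
A.~Megretski and S.~Treil, \emph{Power distribution inequalities in optimization
and robustness of uncertain systems}, J. Math. Systems Estim. Control, 3 (1993),
pp.~301--319.

\bibitem{NO}
O.~Nevanlinna and F.~Odeh, \emph{Multiplier techniques for linear multistep
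methods}, Numer. Funct. Anal. Optim., 3 (1981), pp.~377--423.

\bibitem{RSSZ}
R.~R. Rosales, B.~Seibold, D.~Shirokoff, and D.~Zhou, \emph{Unconditional
stability for multistep ImEx schemes: Theory}, SIAM J. Numer. Anal., 55 (2017);
arXiv:1609.04130.

\bibitem{SSZ}
B.~Seibold, D.~Shirokoff, and D.~Zhou, \emph{Unconditional stability for
multistep ImEx schemes: Practice}, J. Comput. Phys., 376 (2019);
arXiv:1804.06900.

\bibitem{Zworski}
M.~Zworski, \emph{A remark on a paper of E.~B. Davies}, Proc. Amer. Math. Soc.,
129 (2001), pp.~2955--2957.

\end{thebibliography}
\end{document}
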